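# Exact error laws and the temporal order barrier for semilinear heat equations with white and fractional noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study time discretizations of $du=(\Delta u+f(u))\,dt+\Phi\,dW$, where $W$ is a cylindrical fractional Brownian motion with any Hurst parameter $H\in(0,1)$. The noise may be rough in space, down to the threshold for function-valued solutions. We show that the accelerated exponential Euler scheme has order exactly $\min(1,H+\frac12)$, and we identify the limit of its normalized error in the space-time supremum norm. For a class of noises that includes space-time white noise, a two-step variant is asymptotically optimal, including the constant, among all methods using the same data. For space-time white noise we also break the order-one barrier. One more Gaussian variable per step and mode gives order $\frac54-\varepsilon$, and no non-adaptive method based on $n$ linear functionals per mode beats $n^{-5/4}$ unless $f$ is affine.

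## 1. Introduction

### 1.1 Setting

Let $\mathcal D$ be the torus $\mathbb T^d$ or the cube $[0,1]^d$. Let $A$ be the Laplacian with periodic, Dirichlet or Neumann conditions, and let $P_t=e^{tA}$ have kernel $p_t$. On the time interval $[0,1]$ consider
$$du=(Au+f(u))\,dt+\Phi\,dW,\qquad u(0)=u_0. \tag{1.1}$$
Put $\gamma=H+\frac12$ and $\mu=\min(1,\gamma)$. We use the Mandelbrot–Van Ness representation
$$W_t=c_H\int_{\mathbb R}\big[(t-r)_+^{\gamma-1}-(-r)_+^{\gamma-1}\big]dB_r,\qquad c_H=\frac{\sqrt{\Gamma(2\gamma)\sin\pi H}}{\Gamma(\gamma)}. \tag{1.2}$$
Here $B$ is a two-sided cylindrical Wiener process on a separable Hilbert space $U$, with filtration $(\mathcal F_r)$, and $x_+^a=0$ for $x\le0$. For $H=\frac12$ we have $W=B$. We assume:

* **(A1)** $\Phi:U\to L^q(\mathcal D)$ is bounded for some $q\in[2,\infty)$ with $\theta:=d/(2q)<H$.
* **(A2)** $f\in C^3(\mathbb R)$, and $f',f'',f'''$ are bounded.
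* **(A3)** $u_0\in C(\mathcal D)$ is deterministic and $\|P_tu_0-u_0\|_\infty\le Ct^\alpha$, where $0<\alpha<H-\theta$.

Spatially white noise is the case $\Phi=I$, $\theta=d/4$. For $\Phi=(1-A)^{-s/2}$ with $0\le s<d/2$, the Sobolev embedding gives $\theta=d/4-s/2$. Then $\theta<H$ is exactly the condition for the solution to be a function. Space-time white noise is the case $d=1$, $\Phi=I$, $H=\frac12$.

Write $\mathcal C=C([0,1]\times\mathcal D)$, $\mathcal P\phi_t=\int_0^tP_{t-s}\phi_s\,ds$ and $Z_t=\int_0^tP_{t-s}\Phi\,dW_s$. The solution satisfies $u=Pu_0+\mathcal Pf(u)+Z$.

Let $h=1/m$ and $t_k=kh$, with the convention $t_{-1}=0$. Set
$$(\Pi_c\phi)_s=\phi_{t_k}+c(\phi_{t_k}-\phi_{t_{k-1}}),\qquad s\in[t_k,t_{k+1}).$$
The *accelerated exponential Euler scheme* $u^h$ of Jentzen and Kloeden [JK], and its *two-step* Adams–Bashforth variant $\hat u^h$, are
$$u^h=Pu_0+\mathcal P\Pi_0f(u^h)+Z,\qquad \hat u^h=Pu_0+\mathcal P\Pi_{1/2}f(\hat u^h)+Z .$$
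Both are explicit and evaluate $f$ once per step. Their grid values are measurable with respect to $\mathcal G_h=\sigma(Z_{t_1},\dots,Z_{t_m})$.

### 1.2 Previous results

*Space-time white noise.* Methods based on Wiener increments cannot exceed temporal order $\frac14$ [DG]. Djurdjevac, Gerencsér and Kremp [DGK] proved order $1-\varepsilon$ for $u^h$ with $f\in C^2_b$. For $f(u)=u$ they also showed that no $\mathcal G_h$-measurable method exceeds order one. The later scheme of [AGK] improves the spatial order and keeps temporal order $1-\varepsilon$. The schemes of order above one in [BJK, HMR] require trace-class noise.

*Error laws.* For $H=\frac12$, Hong, Jin, Wang and Yang [HJWY] found the limit law of the error at a fixed time, for noise smoother than trace class. Jin, Kamrani and Wang [JKW], the starting point of this paper, found the error limit for $H>\frac12$. They assume $\|D^2F(u)(v,w)\|_{-\eta}\le C\|v\|\|w\|_{-\sigma}$ for the drift $F$. For $F(u)=f(u)$ with $f$ not affine this forces $\sigma=0$, as one sees by taking $v=w$ a high eigenfunction. Their limit theorem then needs trace-class noise. For $\Phi=I$ and $d=1$ their rate is below $\min(2H-\frac12,\frac34)$.

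*Other fractional results.* For spatially smooth noise, order one for $H>\frac12$ is in [HH], and order $H+\frac12$ for $H<\frac12$ is in [TNF]. In finite dimensions, see [Li] for the Euler error law with $H<\frac12$ and [CC, Ne] for minimal errors. The constant $\zeta(-2H)$ below already appears in [Ne].

### 1.3 Results

Define the real, 1-periodic, mean-zero function
$$\varsigma(r)=c_H\Gamma(\gamma)\sum_{n\ne0}(2\pi in)^{-\gamma}e^{-2\pi inr}.$$
By Parseval's identity and the functional equation of the Riemann zeta function,
$$\kappa^2:=\int_0^1\varsigma^2=2\Gamma(2\gamma)\sin(\pi H)(2\pi)^{-2\gamma}\zeta(2\gamma)=-\zeta(-2H).$$
For $H=\frac12$ we have $\varsigma(r)=r-\lfloor r\rfloor-\frac12$ and $\kappa^2=\frac1{12}$.

For $G$ Hölder continuous in time with values in $C(\mathcal D)$, put
$$\mathcal JG_t=\int_0^tP_{t-s}\,dG_s:=P_t(G_t-G_0)+\int_0^tAP_{t-s}(G_s-G_t)\,ds .$$
Let $\mathcal L=(1-\mathcal Pf'(u))^{-1}$ on $\mathcal C$, and let $\tilde B$ be an independent copy of $B$. Define
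$$V=-\tfrac12\mathcal L\mathcal Jf(u),\qquad M_t=\kappa\int_0^tP_{t-r}f'(u_r)\Phi\,d\tilde B_r,\qquad N=\mathcal LM,$$
where $M$ and $N$ are used only when $\theta<\frac12$. Thus $V$ and $N$ start from zero and solve
$$dV=(A+f'(u))V\,dt-\tfrac12\,d[f(u)],\qquad dN=(A+f'(u))N\,dt+\kappa f'(u)\Phi\,d\tilde B .$$

We write $X=\mathcal O(c)$ if $(\mathbb E\|X\|^p)^{1/p}\le C_pc$ for every $p<\infty$, uniformly in $h$ and in all time variables. The symbol $\mathcal O(h^{a-})$ means $\mathcal O(h^{a'})$ for every $a'<a$. Stable convergence means convergence in law jointly with every random variable measurable with respect to $B$.

**Theorem 1 (Euler scheme).** *We have $u^h-u=\mathcal O(h^\mu)$ in $\mathcal C$. Stably in $\mathcal C$,*
$$h^{-\mu}(u^h-u)\longrightarrow\begin{cases}N,&H<\frac12,\\ V+N,&H=\frac12,\\ V,&H>\frac12.\end{cases}$$
*For $H>\frac12$ the convergence holds in every $L^p(\Omega;\mathcal C)$.*

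So the order depends neither on the dimension nor on the spatial roughness of the noise. If $f$ is not constant and $\Phi U$ is dense in $L^q$, then neither $V$ nor $N_1$ is almost surely zero (Lemma 6.1), so the orders in Theorems 1 and 2 are exact.

**Theorem 2 (an optimal scheme).** *Suppose $\alpha>H-\frac12$.*

*(a) We have $\hat u^h-u=\mathcal O(h^\gamma)$ in $\mathcal C$, and $h^{-\gamma}(\hat u^h-u)\to N$ stably in $\mathcal C$.*

*(b) Suppose also that the vectors $v\in U$ for which $\Phi v$ is zero or an eigenfunction of $A$ span a dense subspace. Then for every continuous seminorm $|\cdot|$ on $C(\mathcal D)$ and every $1\le p<\infty$,*
$$\lim_{h\to0}h^{-\gamma p}\inf_{X\ \mathcal G_h\text{-measurable}}\mathbb E|X-u_1|^p=\lim_{h\to0}h^{-\gamma p}\,\mathbb E|\hat u^h_1-u_1|^p=\mathbb E|N_1|^p .$$

The condition on $\alpha$ is automatic for $H\le\frac12$. For regular $u_0$ it can be met whenever $\theta<\frac12$. In particular, Theorem 2 covers $d=1$, $\Phi=I$ and all $H\in(\frac14,1)$.

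Going beyond order $\gamma$ therefore requires more data. Put
$$Y_k=h^\gamma\int_{t_k}^{t_{k+1}}\varsigma(r/h)P_h\Phi\,dB_r .$$
Starting from $\check u_{-1}=\check u_0=u_0$, define
$$\check u_{k+1}=P_h\check u_k+\int_0^hP_s\,ds\,\big[\tfrac32f(\check u_k)-\tfrac12f(\check u_{k-1})\big]+Z_{t_{k+1}}-P_hZ_{t_k}-f'(\check u_k)Y_k .$$
For space-time white noise, $Y_k=P_h\int_{t_k}^{t_{k+1}}(r-t_k-\frac h2)\,dW_r$ is a smoothed Wagner–Platen term. Each step then needs one two-dimensional Gaussian vector per mode.

**Theorem 3 (the order barrier).**

*(a) If $\theta<\frac12$, then $\max_k\|\check u_k-u_{t_k}\|_\infty=\mathcal O(h^{\mu+\alpha-})$.*

*(b) Let $d=1$ and $\Phi=I$, and suppose $f$ is not affine. Let $(e_l)$ be the real trigonometric eigenbasis of $A$. There is $c>0$ such that the following holds for all $n\ge1$. If $\mathcal G$ is generated by at most $n$ Wiener integrals of each Brownian motion $\langle B,e_l\rangle$, then every $\mathcal G$-measurable $X$ satisfies*
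$$\big(\mathbb E\|X-u_1\|_{L^2}^2\big)^{1/2}\ge c\,n^{-(2H+1/4)} .$$

For $d=1$, $\Phi=I$, $\frac14<H\le\frac12$ and $u_0\in C^{1/2}$ (vanishing on the boundary in the Dirichlet case), every $\alpha<H-\frac14$ is allowed. The two bounds then match up to $\varepsilon$. **For space-time white noise, the optimal temporal exponent in this class of methods is $\frac54$.**

**Corollary 4.** *Replace (A2) by the assumptions that $f\in C^3$ and that (1.1) has a continuous solution on $[0,1]$, as for the Allen–Cahn drift $f(u)=u-u^3$. Then the stable limits in Theorems 1 and 2(a) remain valid. So does the lower bound $\liminf_{h\to0}h^{-\gamma p}\inf_X\mathbb E|X-u_1|^p\ge\mathbb E|N_1|^p$ of Theorem 2(b). The rate in Theorem 3(a) holds in probability.*

We treat time discretization only.

### 1.4 Method

The process $f(u_s)$ is rough in $s$, but its conditional expectation given $\mathcal F_r$ is regular for $s>r$. We prove this by rescaling $[r,s]$ to $[0,1]$. This is the parameter trick of parabolic theory [An], combined with Brownian scaling. The Clark–Ocone integrand of $f(u_s)$ is then regular apart from one power singularity at $s=r$. Its trapezoidal error is explicit, as in Navot's extension of the Euler–Maclaurin formula [Na]. This gives a strong expansion of the error (Proposition 4.3). The proof of Theorem 2(b) is a version of the coupling-of-noise method of [MY].

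## 2. Preliminaries

Write $\partial_*=\tau\partial_\tau$ for the scaling derivative in a time variable. We write $X(\tau)=\mathcal O_2(\tau^a)$ if $X$ is $C^2$ as a map into every $L^p(\Omega)$ and $\partial_*^nX=\mathcal O(\tau^a)$ for $n=0,1,2$. By the Leibniz rule and Hölder's inequality, such bounds multiply.

Fix a small $\epsilon>0$, which may depend on the exponent $\delta$ chosen later. Put $\theta'=\theta+\epsilon$ and $\beta=H-\theta'$, and require $\beta>\alpha$ and $\theta'\ne\frac12$. Let $\|\cdot\|_\sharp$ be the operator norm from $L^q$, or from $U$, into $C^{2\epsilon}(\mathcal D)$.

The method of images gives
$$|\partial_*^n\nabla_x^ip_t(x,y)|\lesssim t^{-(d+i)/2}e^{-c|x-y|^2/t}\qquad(n\ge0,\ i=0,1,\ 0<t\le4).$$
Hence, for $1\le b\le\infty$ and $0\le\delta<\frac12$,
$$\|\partial_*^nP_t\|_{L^b\to L^b}\lesssim1,\qquad\|\partial_*^nP_t\|_\sharp\lesssim t^{-\theta'},\qquad\|[\partial_*^nP_t,a]\|_{L^q\to L^q}\lesssim t^\delta\|a\|_{C^{2\delta}}. \tag{2.1}$$
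It follows that, for every $\nu\in(0,1)$, $\mathcal P$ maps bounded functions into $C^\nu([0,1];C(\mathcal D))$, and $\mathcal J$ maps that space boundedly into $\mathcal C$.

For predictable operators $T_r$, the Burkholder and Minkowski inequalities and Kolmogorov's criterion in $x$ give
$$\|T_r\|_\sharp=\mathcal O(c(r))\quad\Longrightarrow\quad\int T_r\,dB_r=\mathcal O(\|c\|_{L^2})\ \text{ in }C^\epsilon(\mathcal D). \tag{2.2}$$

Inserting (1.2) into $Z$ and testing against eigenfunctions gives $Z=Z^++Z^-$, where
$$Z^+_t=\int_0^tK(t-r)\Phi\,dB_r,\qquad Z_t^-=\int_{-\infty}^0K^-(t,|r|)\Phi\,dB_r,$$
$$K(\tau)=c_H\,\partial_\tau\Big[\tau^\gamma\!\int_0^1\!P_{\tau(1-s)}s^{\gamma-1}ds\Big],\qquad K^-(t,\rho)=c_H(\gamma-1)\,t\!\int_0^1\!P_{t(1-s)}(ts+\rho)^{\gamma-2}ds. \tag{2.3}$$
For $H=\frac12$, $K=P$ and $K^-=0$. By (2.1),
$$\|\partial_*^nK(\tau)\|_{L^q\to L^q}\lesssim\tau^{\gamma-1},\qquad\|\partial_*^nK(\tau)\|_\sharp\lesssim\tau^{\beta-1/2}. \tag{2.4}$$

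For $0<\tau\le2$ and $\sigma\in[0,1]$ define
$$z_\tau(\sigma)=Z^-_{\tau\sigma}+\tau^{1/2}\int_0^\sigma K(\tau(\sigma-r))\Phi\,dB_r .$$
By Brownian scaling, *$z_\tau$ and $Z_{\tau\,\cdot}$ have the same conditional law given $\mathcal F_0$*. The advantage of $z_\tau$ is that it is smooth in $\tau$.

A superscript $[r]$ marks objects built from the shifted noise $B_{r+\cdot}-B_r$. Thus $Z^{[r]}_\tau=Z_{r+\tau}-P_\tau Z_r$.

**Lemma 2.1.**

*(i) The map $\tau\mapsto z_\tau\in\mathcal C$ has a smooth version, and $\partial_*^nz_\tau=\mathcal O(\tau^\alpha)$ for all $n\ge0$.*

*(ii) $u=\mathcal O(1)$ in $C^\alpha([0,2];C(\mathcal D))$.*

*(iii) For $r,\tau\le1$ and $n\ge0$, $\sup_{t\le\tau}\|\partial_*^n(P_t-1)u_r\|_\infty=\mathcal O(\tau^\alpha)$. Also $u_r=\mathcal O(1)$ in $C^{2\delta}(\mathcal D)$ for $\delta<\min(\alpha,\frac12)$.*

*Proof.* We use the following observation. If $\partial_*^nX_t=\mathcal O(t^\alpha)$ for all $n$, then
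$$\sup_{t\le\tau}\|\partial_*^nX_t\|\le\int_0^\tau\|\partial_*^{n+1}X_t\|\frac{dt}t=\mathcal O(\tau^\alpha). \tag{2.5}$$

(i) We have $\|(ts+\cdot)^{\gamma-2}\|_{L^2(0,\infty)}=C(ts)^{H-1}$. So (2.1)–(2.3) and Minkowski's inequality give
$$\partial_*^nZ_t^-=\mathcal O\Big(t^{1-\theta'}\int_0^1(1-s)^{-\theta'}(ts)^{H-1}ds\Big)=\mathcal O(t^\beta).$$
Now (2.5) bounds the first term of $z_\tau$.

For the second term, (2.4) shows that the kernel $k(\rho)=\partial_*^n[\tau^{1/2}K(\tau\rho)]$ satisfies
$$\|k(\rho)\|_\sharp+\rho\|k'(\rho)\|_\sharp\lesssim\tau^\beta\rho^{\beta-1/2}.$$
By (2.2), $\int_0^\sigma k(\sigma-r)\Phi\,dB_r$ has increments $\mathcal O(\tau^\beta|\sigma-\sigma'|^\beta)$. By Kolmogorov's criterion it is $\mathcal O(\tau^\beta)$ in $\mathcal C$. These bounds hold for all $n$, so $z_\tau$ is smooth in $L^p(\Omega;\mathcal C)$ and has a smooth version.

(ii) The same estimates, with $\tau=2$, give $Z_t-Z_s=\mathcal O(|t-s|^\beta)$. Hence $Z=\mathcal O(1)$ in $C^\alpha$. Now use (A3), Gronwall's inequality and the mapping property of $\mathcal P$.

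(iii) Restarting the equation at $r$ gives $u_{r+\tau}=P_\tau u_r+\mathcal O(\tau)+Z^{[r]}_\tau$. By (ii), $(P_\tau-1)u_r=\mathcal O(\tau^\alpha)$. Thus $v_\tau=(P_{2\tau}-P_\tau)u_r$ satisfies $A^nv_\tau=\mathcal O(\tau^{\alpha-n})$ in $C(\mathcal D)$ and $v_\tau=\mathcal O(\tau^{\alpha-\delta})$ in $C^{2\delta}$. Summing over dyadic scales gives $A^nP_\tau u_r=\mathcal O(\tau^{\alpha-n})$ for $n\ge1$, and the Hölder bound. Finally apply (2.5). ∎

## 3. Regularity of conditional expectations

From now on $g=f(u)$, $a=f'(u)$ and $\mathbb E_r=\mathbb E[\,\cdot\,|\mathcal F_r]$. For $0\le\delta<\min(\alpha,\frac12)$ define the norm
$$\|\phi\|_{-\delta}=\sup_{0<t\le1}t^\delta\|P_t\phi\|_{L^q}.$$
For $\delta=0$ it is the $L^q$ norm. We have
$$\|P_t\phi\|_{C^{2\epsilon}}\lesssim t^{-\theta'-\delta}\|\phi\|_{-\delta},\qquad\|\psi\,\partial_*^n(P_\tau-1)\phi\|_{-\delta}\lesssim\tau^\delta\|\psi\|_{C^{2\delta}}\|\phi\|_{L^q}. \tag{3.1}$$
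The first bound follows from $P_t=P_{t/2}P_{t/2}$. For the second, move $\psi$ past the semigroup using the commutator bound in (2.1). Then use $\|P_t\partial_*^n(P_\tau-1)\|_{L^q\to L^q}\lesssim\min(1,\tau/t)$.

**Proposition 3.1.**

*(a) $\mathbb E_0g_\tau-g_0=\mathcal O_2(\tau^\alpha)$ in $C(\mathcal D)$.*

*(b) There are $\mathcal F_r$-measurable operators $\Theta_r(\tau):U\to L^q$ such that, when tested against any element of $(L^q)^*$,*
$$g_s=\mathbb E_0g_s+\int_0^s\Theta_r(s-r)\,dB_r. \tag{3.2}$$
*As operators from $U$ to $(L^q,\|\cdot\|_{-\delta})$, they satisfy*
$$R_r(\tau):=\Theta_r(\tau)-c_H\tau^{\gamma-1}a_r\Phi=\mathcal O_2(\tau^{\gamma-1+\delta}). \tag{3.3}$$

*Proof.* Let $\mathcal X$ be the space of continuous $\phi:(0,1]\to L^q$ with finite norm $\sup_\sigma\sigma^{1/2}\|\phi(\sigma)\|_{L^q}$. Put
$$\mathcal P^\tau\phi(\sigma)=\tau\int_0^\sigma P_{\tau(\sigma-\sigma')}\phi(\sigma')\,d\sigma' .$$
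By (2.1), on both $\mathcal C$ and $\mathcal X$ this operator is smooth in $\tau$, with $\|\partial_*^n\mathcal P^\tau\|\lesssim\tau$. If $\bar a\in\mathcal C$ and $|\bar a|\le\|f'\|_\infty$, the Volterra series bounds $(1-\mathcal P^\tau\bar a)^{-1}$ uniformly on both spaces.

Let $\Psi(\tau,y)\in\mathcal C$ be the solution $w$ of $w=y+\mathcal P^\tau f(w)$. By the implicit function theorem, $\Psi$ is $C^3$. Restarting (1.1) at $r$ and rescaling time gives
$$u_{r+\tau\,\cdot}=\Psi\big(\tau,\;P_{\tau\,\cdot}u_r+Z^{[r]}_{\tau\,\cdot}\big).$$
Given $\mathcal F_r$, this has the same law as
$$w=\Psi(\tau,y_\tau),\qquad y_\tau=P_{\tau\,\cdot}u_r+z^{[r]}_\tau .$$
By Lemma 2.1, $y_\tau-u_r=\mathcal O_2(\tau^\alpha)$ in $\mathcal C$. Hence $w-u_r=\mathcal O(\tau^\alpha)$.

Put $\bar a=f'(w)$ and $S=(1-\mathcal P^\tau\bar a)^{-1}$. Differentiating the equation for $w$ gives
$$\partial_*w=S\big[\partial_*y_\tau+(\partial_*\mathcal P^\tau)f(w)\big],$$
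$$\partial_*^2w=S\big[\partial_*^2y_\tau+(\partial_*^2\mathcal P^\tau)f(w)+2(\partial_*\mathcal P^\tau)(\bar a\,\partial_*w)+\mathcal P^\tau\big(f''(w)(\partial_*w)^2\big)\big].$$
So $w-u_r=\mathcal O_2(\tau^\alpha)$. By (A2), $f(w)-g_r$ and $\bar a-a_r$ are also $\mathcal O_2(\tau^\alpha)$ in $\mathcal C$. Since $\mathbb E_rg_{r+\tau}=\mathbb E_rf(w(1))$, this proves (a).

For (b), note that $g_s$ is a $C^1$ function of $Z\in\mathcal C$ with bounded derivative. By the chain rule, its Malliavin derivative at $r\in(0,s)$ is $D_rg_s=a_sD_ru_s$, where
$$D_ru_s=K(s-r)\Phi+\int_r^sP_{s-s'}\,a_{s'}D_ru_{s'}\,ds' .$$
The Clark–Ocone formula [Nu, §1.3] gives (3.2) with $\Theta_r(\tau)=\mathbb E_rD_rg_{r+\tau}$. Rescale the linear equation and use the equality of conditional laws. This gives
$$\Theta_r(\tau)v=\mathbb E_r\big[(\bar a\,S\,k_\tau v)(1)\big],\qquad (k_\tau v)(\sigma)=K(\tau\sigma)\Phi v .$$
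By (2.4) and $\gamma>\frac12$, we have $k_\tau=\mathcal O_2(\tau^{\gamma-1})$ as an operator from $U$ to $\mathcal X$. The identity $\partial_*S=S\,\partial_*(\mathcal P^\tau\bar a)\,S$ gives $S=\mathcal O_2(1)$. Therefore $S-1=\mathcal P^\tau\bar aS=\mathcal O_2(\tau)$ on $\mathcal X$, and
$$\Theta_r(\tau)=a_rK(\tau)\Phi+\mathcal O_2(\tau^{\gamma-1+\alpha})\qquad\text{as operators }U\to L^q .$$
Finally, $K(\tau)-c_H\tau^{\gamma-1}$ is given by the formula for $K$ in (2.3) with $P-1$ in place of $P$. So (3.1) and Lemma 2.1(iii) yield (3.3). ∎

## 4. The quadrature error

Let $I_h$ be piecewise linear interpolation on $h\mathbb Z$. Given a function $\Theta$ of $\tau>0$, extend it by zero to $\tau\le0$ and put
$$\Delta_h\Theta(s,r)=(I_h-1)[\Theta(\cdot-r)](s).$$
We ignore the null set $r\in h\mathbb Z$. Define
$$\varrho(r)=1+(\lceil r\rceil-r)^{\gamma-1},$$
$$\omega(s,r)=1_{s-r\ge2}\,(s-r)^{\gamma-5/2}+1_{|s-r|<2}\big[(s-r)_+^{\gamma-1}+\varrho(r)\big],$$
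and $\omega_h(s,r)=h^{-1}\omega(s/h,r/h)$.

**Lemma 4.1.** *Let $0\le\delta\le\frac12$. If $\Theta=\mathcal O_2(\tau^{\gamma-1+\delta})$, then*
$$\Delta_h\Theta(s,r)=\mathcal O\big(h^{\gamma+\delta}\omega_h(s,r)\big). \tag{4.1}$$
*The same bound holds for $|s-r|^\delta\Delta_h[\tau^{\gamma-1}](s,r)$. Moreover,*
$$\Big\|\int\omega_h(s,\cdot)\,\phi(s)\,ds\Big\|_{L^2}\lesssim\|\phi\|_{L^2},\qquad\int\omega_h(s,r)\,ds\lesssim\varrho(r/h), \tag{4.2}$$
$$\|\varrho(\cdot/h)\phi\|_{L^2(0,1)}\lesssim\|\phi\|_{L^b(0,1)}\qquad\text{if }1/b<\min(H,\tfrac12). \tag{4.3}$$

*Proof.* If $s-r\ge2h$, the grid cell containing $s$ lies at distance at least $(s-r)/2$ from $r$. The interpolation error is then $\mathcal O(h^2(s-r)^{\gamma-3+\delta})$. If $s\le r-2h$, it is zero.

If $|s-r|<2h$, bound $\Theta(s-r)$ and the two neighbouring grid values separately. Each grid value is zero or has argument between $h(\lceil r/h\rceil-r/h)$ and $3h$. So it is $\mathcal O(h^{\gamma-1+\delta}\varrho(r/h))$. This proves (4.1), and the same three cases give the variant with $|s-r|^\delta$.

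For (4.2), scale to $h=1$. Since $\frac12<\gamma<\frac32$, the kernel $\omega$ is an integrable function of $s-r$ plus $1_{|s-r|<2}\varrho(r)$, and $\varrho$ is periodic and locally square integrable. Use Young's inequality for the first part and Cauchy–Schwarz for the second.

Finally, (4.3) is Hölder's inequality, since $\varrho\in L^{b^*}(0,1)$ when $1/b^*=\frac12-\frac1b>\max(0,1-\gamma)$. ∎

**Lemma 4.2.** *We have $c_H\int_{\mathbb R}\Delta_h[\tau^{\gamma-1}](s,r)\,ds=h^\gamma\varsigma(r/h)$. In particular, $|\varsigma|\lesssim\varrho$.*

*Proof.* Scale to $h=1$. The functions $\phi_\nu(\tau)=\tau_+^{\gamma-1}e^{-\nu\tau}$ are $\mathcal O_2(\tau^{\gamma-1})$ uniformly in $\nu>0$. As Fourier series in $r$,
$$\int\Delta_1\phi_\nu(s,r)\,ds=\sum_{k\in\mathbb Z}\phi_\nu(k-r)-\int\phi_\nu=\Gamma(\gamma)\sum_{n\ne0}(\nu+2\pi in)^{-\gamma}e^{-2\pi inr}.$$
Let $\nu\to0$, using (4.1) for dominated convergence. ∎

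**Proposition 4.3 (strong expansion).** *Let $\mathcal E_h=\mathcal P(I_hg-g)$.*

*(a) $\mathcal E_h=\mathcal O(h^{\min(\gamma,1+\alpha)-})$ in $\mathcal C$.*

*(b) Suppose $\theta<\frac12$ and put*
$$M_h(t)=\int_0^t\varsigma(r/h)P_{t-r}\,a_r\Phi\,dB_r .$$
*Then $M_h=\mathcal O(1)$ in a Hölder space on $[0,1]\times\mathcal D$, and*
$$\mathcal E_h=h^\gamma M_h+\mathcal O(h^{\mu+\alpha-})\quad\text{in }\mathcal C .$$

*Proof.* **Reduction to one grid time.** By Lemma 2.1, $I_hg-g=\mathcal O(h^\alpha)$ in $\mathcal C$. So $\mathcal E_h$ oscillates by $\mathcal O(h^{1+\alpha-})$ on grid cells, uniformly over the cells. A maximum over the $m$ grid times costs a factor $m^{1/p}$ in $L^p$, and $p$ is arbitrary. It therefore suffices to estimate $\mathcal E_h$ at one grid time $t$.

By Proposition 3.1(a), $((I_h-1)\mathbb E_0g)_s$ is $\mathcal O(h^\alpha)$ for $s\le h$ and $\mathcal O(h^2s^{\alpha-2})$ for $s>h$. These bounds integrate to $Ch^{1+\alpha}$. For a grid time $t'\le t$, (3.2) and the stochastic Fubini theorem give
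$$\int_0^{t'}\!P_{t-s}(I_hg-g)_s\,ds=\int_0^{t'}\!\Big[\int_0^{t'}\!P_{t-s}\,\Delta_h\Theta_r(s,r)\,ds\Big]dB_r+\mathcal O(h^{1+\alpha}). \tag{4.4}$$
Fubini's theorem applies at each $x$ because $\|p_{t-s}(x,\cdot)\|_{(L^q)^*}\lesssim(t-s)^{-\theta}$ is integrable.

**(a)** Take $t'=t-h$. The omitted cell contributes $\mathcal O(h^{1+\alpha})$. By (3.3) with $\delta=0$, $\Theta_r=\mathcal O_2(\tau^{\gamma-1})$. By (2.2), (4.1) and (4.2), the stochastic integral in (4.4) is
$$\mathcal O\big(h^\gamma\|(t-\cdot)^{-\theta'}\|_{L^2(0,t-h)}\big)=\mathcal O(h^\gamma+h^{1+\beta}).$$

**(b)** Fix $0<\delta<\min(\alpha,\frac12-\theta)$. For small $\epsilon$ we have $\lambda:=\theta'+\delta<\min(H,\frac12)$. Put $\phi(s)=1_{s>0}(t-s)_+^{-\lambda}$. By (4.3),
$$\|\phi\|_{L^2}+\|\varrho(\cdot/h)\phi\|_{L^2}\lesssim1. \tag{4.5}$$
Write $\bar P_\tau=1_{\tau>0}P_\tau$. By (2.1), for real $\tau,\tau'\le1$,
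$$\|\bar P_\tau-\bar P_{\tau'}\|_\sharp\lesssim|\tau-\tau'|^\delta\big(\tau_+^{-\lambda}+(\tau')_+^{-\lambda}\big). \tag{4.6}$$
By (2.2), (4.5) and (4.6), $M_h(t)-M_h(t')=\mathcal O(|t-t'|^\delta)$ in $C^\epsilon(\mathcal D)$ for all $t,t'\in[0,1]$. Kolmogorov's criterion gives the Hölder bound. It also shows that $h^\gamma M_h$ oscillates by $\mathcal O(h^{\gamma+\delta-})$ on grid cells, so again one grid time suffices.

Take $t'=t$ in (4.4) and insert (3.3). By (3.1) and (4.1),
$$\|P_{t-s}\Delta_hR_r(s,r)\|_\sharp=\mathcal O\big(h^{\gamma+\delta}\omega_h(s,r)\phi(s)\big).$$
By (4.2) and (2.2), the term $R_r$ contributes $\mathcal O(h^{\gamma+\delta})$.

For the main term, let $0<r<t$. The function $\Delta_h[\tau^{\gamma-1}](s,r)$ vanishes for $s<0$. So Lemma 4.2 gives
$$c_H\!\int_0^t\!P_{t-s}\Delta_h[\tau^{\gamma-1}](s,r)\,ds-h^\gamma\varsigma(r/h)P_{t-r}=c_H\!\int_0^\infty\!\Delta_h[\tau^{\gamma-1}](s,r)\,(\bar P_{t-s}-\bar P_{t-r})\,ds .$$
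By (4.6) and Lemma 4.1, the $\sharp$-norm of the right side is at most
$$Ch^{\gamma+\delta}\int\omega_h(s,r)\big(\phi(s)+\phi(r)\big)ds .$$
By (4.2) and (4.5), this has $L^2(dr)$ norm at most $Ch^{\gamma+\delta}$. Hence
$$\mathcal E_h(t)=h^\gamma M_h(t)+\mathcal O(h^{\gamma+\delta}+h^{1+\alpha}).$$
Let $\delta$ increase to $\min(\alpha,\frac12-\theta)$. Since $\gamma+\frac12-\theta>1+\alpha$, the exponent $\min(\gamma+\delta,1+\alpha)$ tends to $\mu+\alpha$. ∎

## 5. Proofs of Theorems 1 and 2(a)

**Lemma 5.1.** *If $\theta<\frac12$, then $M_h\to M$ stably in $\mathcal C$.*

*Proof.* Proposition 4.3(b) gives tightness, so it suffices to treat finitely many point values. Choose $b$ with $\theta<1/b<\min(H,\frac12)$. For predictable $X$ put
$$\Lambda_h(X)=\int_0^1\varsigma(r/h)\langle X_r,dB_r\rangle .$$
By Itô's isometry and (4.3),
$$\|\Lambda_h(X)\|_{L^2(\Omega)}\lesssim\|X\|_{L^b(0,1;L^2(\Omega;U))}. \tag{5.1}$$

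We have $M_h(t,x)=\Lambda_h(X)$ for $X_r=1_{r<t}\,\Phi^*(a_r\,p_{t-r}(x,\cdot))$. This process is continuous on $[0,t)$ and bounded by $C(t-r)^{-\theta}$. Freeze it at the left endpoints of a partition and project onto a finite-dimensional subspace of $U$. This approximates $X$, in the norm of (5.1), by predictable finite sums $\sum_iG_i(u)\phi_i$. Here the $G_i$ are bounded continuous functions on $\mathcal C$, and the $\phi_i$ are deterministic step functions. For such sums,
$$\Lambda_h\Big(\sum_iG_i(u)\phi_i\Big)=\sum_iG_i(u)\Lambda_h(\phi_i). \tag{5.2}$$

Now $\varsigma(\cdot/h)\to0$ weakly in $L^2(0,1)$, and $\int_J\varsigma(r/h)^2dr\to\kappa^2|J|$ for every interval $J$. So the Gaussian variables $\Lambda_h(\phi_i)$ have limiting covariances $\kappa^2\langle\phi_i,\phi_j\rangle$. They are also asymptotically uncorrelated with every Wiener integral of $B$. Hence they converge jointly and stably to $\kappa\int\langle\phi_i,d\tilde B\rangle$. The claim follows from (5.1) and (5.2). ∎

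We treat both schemes together. Let $c\in\{0,\frac12\}$, let $\mathsf e$ be the error of the corresponding scheme, and put $r_h=\mathcal P(\Pi_cg-g)$.

**Consistency.** Define
$$G_t=\int_0^t(\Pi_cg-I_hg)_s\,ds+(\tfrac12-c)\,h\,(g_t-g_0).$$
Summing over cells gives $G_{t_n}=-ch(g_{t_n}-g_{t_{n-1}})$. For $|t-s|\le h$ we have $\|G_t-G_s\|_\infty\lesssim h|t-s|^\alpha\|g\|_{C^\alpha}$. Together these give $G=\mathcal O(h^{1+\alpha-\nu})$ in $C^\nu([0,1];C(\mathcal D))$ for $0<\nu<\alpha$. Applying $\mathcal J$ yields
$$r_h=\mathcal E_h-(\tfrac12-c)\,h\,\mathcal Jg+\mathcal O(h^{1+\alpha-}). \tag{5.3}$$

Let $\rho$ be the claimed order, so that $\rho=\mu$ if $c=0$ and $\rho=\gamma$ if $c=\frac12$.

* If $c=0$ and $H>\frac12$, then Proposition 4.3(a) gives $h^{-1}r_h\to-\frac12\mathcal Jg$ in every $L^p$.
* In all other cases $\alpha>H-\frac12$, so $\theta<\frac12$ and $\mu+\alpha>\gamma$. By Proposition 4.3(b) and Lemma 5.1, $h^{-\gamma}r_h$ converges stably. The limit is $M-\frac12\mathcal Jg$ if $c=0$ and $H=\frac12$, and $M$ otherwise.

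In every case $r_h=\mathcal O(h^\rho)$.

**Stability.** We have
$$\mathsf e=\mathcal P\Pi_c(a^h\mathsf e)+r_h,\qquad a^h=\int_0^1f'(u+s\mathsf e)\,ds .$$
Gronwall's inequality gives $\|\mathsf e\|_{\mathcal C}\lesssim\|r_h\|_{\mathcal C}$, which proves the moment bounds. Moreover,
$$\mathsf e-\mathcal Lr_h=\mathcal L\mathcal P\big[\Pi_c((a^h-a)\mathsf e)+(\Pi_c-1)(a\mathsf e)\big].$$
The first term in the bracket is $\mathcal O(h^{2\rho})$.

For the second term, note that $h^{-\rho}r_h$ is tight in $\mathcal C$, and $h^{-\rho}(\mathsf e-r_h)=\mathcal O(1)$ in $C^{1/2}([0,1];C(\mathcal D))$. So the temporal modulus of continuity of $h^{-\rho}a\mathsf e$ at scale $2h$ tends to zero in probability. Therefore
$$h^{-\rho}(\mathsf e-\mathcal Lr_h)\to0\quad\text{in probability in }\mathcal C. \tag{5.4}$$
The operator $\mathcal L$ is a continuous function of $u$, so the stable limits follow. When $c=0$ and $H>\frac12$ the convergence holds in probability, and the moment bounds upgrade it to $L^p$. ∎

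## 6. Non-degeneracy and optimality

We first record the effect of Cameron–Martin shifts. The kernel in (1.2), integrated against $e^{i\xi r}dr$, equals $c_H\Gamma(\gamma)(i\xi)^{-\gamma}(e^{i\xi t}-1)$. Let $\partial^\gamma$ be the Fourier multiplier $(i\xi)^\gamma$.

Take $v\in U$ and $\eta\in C_c^\infty(\mathbb R)$ with $\eta(0)=0$. By Plancherel's theorem, adding $(c_H\Gamma(\gamma))^{-1}(\partial^\gamma\eta)v$ to $\dot B$ adds $\eta v$ to $W$. It therefore adds $\mathcal P(\eta'\Phi v)$ to $Z$.

Now suppose $A\Phi v=-\lambda\Phi v$. Fix $\chi\in C_c^\infty(\mathbb R)$ equal to one on $[0,1]$. For $o\in C_c^\infty(0,1)$ put
$$k[o]=\frac1{c_H\Gamma(\gamma)}\,\partial^\gamma\Big(o+\lambda\chi\int_0^\cdot o\Big).$$
Then
$$\text{adding }k[o]\,v\text{ to }\dot B\text{ adds }o(t)\,\Phi v\text{ to }Z_t\text{ for }0\le t\le1. \tag{6.1}$$

**Lemma 6.1.** *Suppose $\Phi U$ is dense in $L^q$. Then $u_1(x)$ has support $\mathbb R$ for each interior point $x$. If $f$ is not constant, then neither $V$ nor $N_1$ is almost surely zero.*

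*Proof.* The support of $Z$ in $\mathcal C$ is the closure of its Cameron–Martin space. Since $\mathcal P:C([0,1];L^q)\to\mathcal C$ is bounded, this closure contains $\mathcal P\phi$ for all $\phi\in\mathcal C$. For $s\in\mathbb R$, the function $w=Pu_0+s\mathcal P1$ solves the equation with $Z$ replaced by $\mathcal P(s-f(w))$. By continuity of the solution map, $w$ lies in the support of $u$. This proves the first claim.

If $V=0$, then $\mathcal Jg=0$, and testing against eigenfunctions gives $g_1=g_0$.

Given $u$, the variable $\langle N_1,\varphi\rangle$ has variance $\kappa^2\int_0^1|\Phi^*(a_r\psi_r)|^2dr$, where $-\partial_r\psi=(A+a)\psi$ and $\psi_1=\varphi$. If this vanishes for all $\varphi$, then $f'(u_1)\equiv0$ by continuity at $r=1$.

By the first claim, if either conclusion holds almost surely then $f$ is constant. ∎

For $H=\frac12$, the limit $V+N$ has conditional mean $V$, so it is not almost surely zero either.

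### Proof of Theorem 2(b)

The second equality follows from part (a). Since $\hat u_1^h$ is $\mathcal G_h$-measurable, only the lower bound remains. Let $\mathfrak G_h\subset L^2(\mathbb R;U)$ be the closed span of the kernels of the Wiener integrals $Z_{t_k}(x)$.

**Step 1.** *For every step function $\phi:[0,1]\to U$, the projection of $\varsigma(\cdot/h)\phi$ onto $\mathfrak G_h$ tends to zero.*

By (4.3) and the density assumption, we may take $\phi=\varphi v$ with $\varphi\in C_c^\infty(0,1)$ and $A\Phi v=-\lambda\Phi v$. Approximating $\varsigma$ in $L^2(0,1)$, we may then replace it by $e^{2\pi inr}$ with $n\ne0$, treating real and imaginary parts separately. Put
$$o_h(s)=c_H\Gamma(\gamma)\,(2\pi in/h)^{-\gamma}\,\varphi(s)\,\big(e^{2\pi ins/h}-1\big).$$
This function vanishes on the grid. By (6.1), $k[o_h]v\perp\mathfrak G_h$.

The function $\chi\int_0^\cdot o_h$ has Sobolev norm $O(h^\gamma)$ of order one and $O(h^{\gamma-1})$ of order two. By interpolation, its Sobolev norm of order $\gamma$ tends to zero. Plancherel's theorem and dominated convergence now give
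$$k[o_h]-\varphi\,e^{2\pi in\cdot/h}\to0\quad\text{in }L^2(\mathbb R).$$
This proves Step 1.

**Step 2.** Let $B'$ be the cylindrical Wiener process obtained from $B$ by the orthogonal map that equals $+1$ on $\mathfrak G_h$ and $-1$ on $\mathfrak G_h^\perp$. Primes mark objects built from $B'$.

The data $Z_{t_k}$, and hence the grid values of $\hat u^h$, are unchanged. By part (a), $u'-u\to0$ in $\mathcal C$ in probability. Consequently $\mathcal L'-\mathcal L\to0$ in operator norm, in probability.

Step 1 says that $\Lambda_h(\phi)+\Lambda_h'(\phi)\to0$ in $L^2(\Omega)$. By (5.1) and (5.2), $M_h+M_h'\to0$ in probability at each point. By tightness, the convergence holds in $\mathcal C$.

By (5.3), (5.4) and Proposition 4.3(b), $h^{-\gamma}(\hat u^h-u)-\mathcal LM_h\to0$ in probability, and likewise for the primed objects. Subtracting the two relations at time $1$ gives
$$\tfrac12h^{-\gamma}(u_1'-u_1)=(\mathcal LM_h)_1+o_{\mathbb P}(1)\longrightarrow N_1\quad\text{in law}. \tag{6.2}$$

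If $X$ is $\mathcal G_h$-measurable, then $(X,u_1)$ and $(X,u_1')$ have the same law. By convexity,
$$\mathbb E|X-u_1|^p\ge\mathbb E\big|\tfrac12(u_1'-u_1)\big|^p.$$
Now (6.2) and Fatou's lemma finish the proof. ∎

## 7. Proof of Theorem 3

### (a) The upper bound

Take $\delta$ and $\lambda$ as in the proof of Proposition 4.3(b). By (2.2), $Y_k=\mathcal O(h^{1+\beta})$. Put
$$C_n=\sum_{k<n}P_{t_n-t_{k+1}}(a_{t_k}Y_k).$$
We compare $C_n$ with $h^\gamma M_h(t_n)$. The last cell contributes $\mathcal O(h^{1+\beta})$ to each. For $k\le n-2$ and $r\in(t_k,t_{k+1})$,
$$P_{t_n-r}a_r-P_{t_n-t_{k+1}}a_{t_k}P_h=P_{t_n-t_{k+1}}\big[(P_{t_{k+1}-r}-1)a_r+(a_r-a_{t_k})-a_{t_k}(P_h-1)\big].$$
Here $t_n-t_{k+1}\ge(t_n-r)/2$. By (3.1) and Lemma 2.1, this operator has $\sharp$-norm $\mathcal O(h^\delta(t_n-r)^{-\lambda})$. So (2.2) and (4.5) give
$$C_n=h^\gamma M_h(t_n)+\mathcal O(h^{\gamma+\delta}+h^{1+\beta}).$$
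Combining this with (5.3) for $c=\frac12$ and Proposition 4.3(b), we obtain $r_h(t_n)-C_n=\mathcal O(h^{\mu+\alpha-})$.

The error $\mathsf e_n=\check u_n-u_{t_n}$ satisfies
$$\mathsf e_n=\big(\mathcal P\Pi_{1/2}[f(\check u)-g]\big)_{t_n}-\sum_{k<n}P_{t_n-t_{k+1}}\big[(f'(\check u_k)-a_{t_k})Y_k\big]+r_h(t_n)-C_n .$$
Hence
$$\|\mathsf e_n\|_\infty\lesssim\sum_{k<n}(h+\|Y_k\|_\infty)\|\mathsf e_k\|_\infty+\|r_h(t_n)-C_n\|_\infty .$$
The variable $Y_k$ is $\mathcal O(h)$ and is independent of $\mathsf e_k$, which is $\mathcal F_{t_k}$-measurable. Take $L^p$ norms and apply the discrete Gronwall lemma. The maximum over $n$ again costs only $m^{1/p}$. ∎

### (b) The lower bound

Write $-Ae_l=\lambda_le_l$. Then $\lambda_l\asymp l^2$ for large $l$, $\|e_l\|_\infty\le\sqrt2$, and $e_l^2\to1$ weakly in $L^2$.

Since $f$ is not affine, Lemma 6.1 provides a normalized eigenfunction $e$ such that $\Xi=\langle f''(u_1),e\rangle$ is not almost surely zero. It suffices to bound the error in estimating $F=\langle u_1,e\rangle$. Below, $\|\cdot\|_2$ is the norm of $L^2(\Omega)$.

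**Step 1: enlarging the data.** By martingale convergence, there is a $\sigma$-field $\mathcal G^0$, generated by finitely many Wiener integrals of single modes, with $\|\mathbb E[\Xi|\mathcal G^0]\|_2\ge\frac23\|\Xi\|_2$. Adding these integrals to the data increases $n$ by a constant and cannot increase the minimal error. So we may assume that $\mathcal G\supset\mathcal G^0$ and that $n$ is large.

**Step 2: the Hessian.** The variable $F$ is a function of $Z\in\mathcal C$ with bounded first and second derivatives, and
$$F''(\phi,\phi)=\big\langle e,\big[\mathcal L\mathcal P\big(f''(u)(\mathcal L\phi)^2\big)\big]_1\big\rangle .$$
Let $\phi=oe_l$ with $o\in C_c^\infty(1-\ell,1)$. For any $\psi$ vanishing before time $1-\ell$, the function $\mathcal L\psi$ also vanishes there, and $\|\mathcal L\psi-\psi\|_{\mathcal C}\lesssim\int\|\psi_s\|_\infty ds$. Apply this to both occurrences of $\mathcal L$, and use $\|o\|_{L^1}^2\le\ell\|o\|_{L^2}^2$. This gives
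$$F''(oe_l,oe_l)=\int o_s^2\,\big\langle f''(u_s)P_{1-s}e,\,e_l^2\big\rangle\,ds+O(\ell\|o\|_{L^2}^2),$$
with a deterministic constant independent of $l$.

As $s\to1$ and $l\to\infty$, the inner product tends to $\Xi$ almost surely and boundedly. We can therefore fix $\ell$ and $l_0$, independent of $n$ and $\mathcal G$, such that for all $l\ge l_0$ and all such $o$,
$$\big\|F''(oe_l,oe_l)-\Xi\|o\|_{L^2}^2\big\|_2\le\tfrac13\|\Xi\|_2\,\|o\|_{L^2}^2 .$$
By Step 1,
$$\big\|\mathbb E[F''(oe_l,oe_l)\,|\,\mathcal G]\big\|_2\ge\tfrac13\|\Xi\|_2\,\|o\|_{L^2}^2. \tag{7.1}$$

**Step 3: unobserved directions.** Fix a nonzero $\chi_0\in C_c^\infty(0,1)$ with $\int\chi_0=0$. Split $(1-\ell,1)$ into $2n$ equal intervals. Let $\mathcal V_n$ be the span of the $2n$ rescaled copies of $\chi_0$ supported on them.

Let $l\ge l_0$ satisfy $\lambda_l\le n$. There are at least $c\sqrt n$ such indices. For $o\in\mathcal V_n$, the function $\eta=o+\lambda_l\int_0^\cdot o$ is again a sum of disjoint bumps, and
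$$\|\eta\|_{L^2}+n^{-2}\|\eta''\|_{L^2}\lesssim\|o\|_{L^2}.$$
By interpolation, $\|k[o]\|_{L^2}\lesssim n^\gamma\|o\|_{L^2}$.

By (6.1), the map $o\mapsto k[o]$ is injective, so its image on $\mathcal V_n$ has dimension $2n$. The image therefore contains $n$ orthonormal functions $k[o_{l,i}]$ that are orthogonal to the at most $n$ observed kernels of mode $l$. They satisfy
$$\|o_{l,i}\|_{L^2}\gtrsim n^{-\gamma}. \tag{7.2}$$
The variables $\xi_{l,i}=\int k[o_{l,i}]\,d\langle B,e_l\rangle$ are independent standard Gaussians, jointly independent of $\mathcal G$.

**Step 4: Bessel's inequality.** Given $\mathcal G$, the variables $(\xi_{l,i}^2-1)/\sqrt2$ are centered and orthonormal. Two Gaussian integrations by parts and (6.1) give
$$\mathbb E[F(\xi_{l,i}^2-1)\,|\,\mathcal G]=\mathbb E[F''(o_{l,i}e_l,o_{l,i}e_l)\,|\,\mathcal G].$$
By the conditional Bessel inequality, (7.1) and (7.2),
$$\mathbb E\|X-u_1\|_{L^2}^2\ge\mathbb E\operatorname{Var}(F|\mathcal G)\ge\frac12\sum_{l,i}\big\|\mathbb E[F''(o_{l,i}e_l,o_{l,i}e_l)|\mathcal G]\big\|_2^2\gtrsim n^{3/2-4\gamma}=n^{-4H-1/2}.\qquad∎$$

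## 8. Proof of Corollary 4

Choose $f_R$ satisfying (A2) and equal to $f$ on $[-R-1,R+1]$. On the event $\{\|u\|_{\mathcal C}\le R\}$, the solutions for $f$ and $f_R$ coincide, and so do the limits $V$ and $N$. If in addition a scheme for $f_R$ has uniform error at most one, then by induction over the steps it coincides with the scheme for $f$.

The probability of the exceptional event tends to zero when first $h\to0$ and then $R\to\infty$. This transfers the stable limits and the rate in probability.

Since $u'$ has the same law as $u$, the same argument transfers (6.2). The lower bound in Theorem 2(b) follows from (6.2) by convexity and Fatou's lemma, as before. ∎

## References

* [AGK] L. Anzeletti, M. Gerencsér, H. Kremp, *Overcoming the spatial order barrier for nonlinear SPDEs with additive space-time white noise*, arXiv:2608.28727.
* [An] S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).
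* [BJK] S. Becker, A. Jentzen, P. E. Kloeden, *An exponential Wagner–Platen type scheme for SPDEs*, arXiv:1309.4648.
* [CC] J. M. C. Clark, R. J. Cameron, *The maximum rate of convergence of discrete approximations for stochastic differential equations*, Lecture Notes in Control and Information Sciences 25, Springer, 1980.
* [DG] A. M. Davie, J. G. Gaines, *Convergence of numerical schemes for the solution of parabolic stochastic partial differential equations*, Math. Comp. 70 (2001).
* [DGK] A. Djurdjevac, M. Gerencsér, H. Kremp, *Higher order approximation of nonlinear SPDEs with additive space-time white noise*, arXiv:2406.03058.
* [HH] J. Hong, C. Huang, *Super-convergence analysis on exponential integrator for stochastic heat equation driven by additive fractional Brownian motion*, arXiv:2007.02223.
* [HJWY] J. Hong, D. Jin, X. Wang, G. Yang, *Asymptotic error distribution of accelerated exponential Euler method for parabolic SPDEs*, arXiv:2409.13827.
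* [HMR] C. von Hallern, R. Mißfeldt, A. Rößler, *An exponential stochastic Runge–Kutta type method of order up to 1.5 for SPDEs of Nemytskii-type*, arXiv:2412.08299.
* [JK] A. Jentzen, P. E. Kloeden, *Overcoming the order barrier in the numerical approximation of stochastic partial differential equations with additive space-time noise*, Proc. R. Soc. A 465 (2009).
* [JKW] D. Jin, M. Kamrani, X. Wang, *Asymptotic error of the accelerated exponential Euler scheme for semilinear parabolic SPDEs driven by fractional Brownian motion*, arXiv:2611.23893.
* [Li] Y. Liu, *Limit theorems for compensated weighted sums and application to numerical approximations*, arXiv:2401.16338.
* [MY] T. Müller-Gronbach, L. Yaroslavtseva, *Sharp lower error bounds for strong approximation of SDEs with discontinuous drift coefficient by coupling of noise*, Ann. Appl. Probab. 33 (2023).
* [Na] I. Navot, *An extension of the Euler–Maclaurin summation formula to functions with a branch singularity*, J. Math. and Phys. 40 (1961).
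* [Ne] A. Neuenkirch, *Optimal pointwise approximation of stochastic differential equations driven by fractional Brownian motion*, Stochastic Process. Appl. 118 (2008).
* [Nu] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.
* [TNF] A. Tambue, A. J. Noupelah, L. A. Fono, *Strong error analysis of a stochastic exponential integrator for SPDEs driven by fractional Brownian motion with $H<1/2$*, arXiv:2610.02412.
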